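\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Var}{\operatorname{Var}}

\title{\Large\bf A short proof of adaptive minimaxity\\ in Laplace deconvolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abramovich, Pensky and Rozenholc (2013) studied the recovery of a function from $n$ noisy
samples of its Laplace convolution on a growing interval $[0,T_n]$. They showed that a kernel
estimator with Lepski's bandwidths attains the minimax rate $(T_n^2/n)^{2m/(2(m+r)+1)}$
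simultaneously over a range of Sobolev classes. We give a short, self-contained proof for
the same estimator, the same thresholds and the same range of smoothness. The squared norm of
the noise is an average of sums of independent squares, so Jensen's inequality replaces the
deviation theory of quadratic forms. The bandwidth rule is then analysed by a pathwise
inequality. The inversion step needs only a lower bound on one analytic function, and the
minimax lower bound follows, for every design, from a pointwise estimate.
\end{abstract}

\section{Introduction}

\subsection{Formulation and motivation}

Let $g$ be a known function on $\R^+=[0,\infty)$, let $f$ be unknown, and put
\[
q(t)=(g*f)(t)=\int_0^t g(t-u)f(u)\,du .
\]
Laplace deconvolution is the problem of estimating $f$ from the data
\begin{equation}\label{eq:model}
y_i=q(t_i)+\sigma\epsilon_i,\qquad i=1,\dots,n,
\end{equation}
where $0\le t_1\le\dots\le t_n\le T_n$ are fixed, $\sigma>0$ is known and the $\epsilon_i$ are
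independent standard normal variables. The model is used in dynamic contrast enhanced imaging
and in fluorescence spectroscopy.

The basic result on \eqref{eq:model} is due to Abramovich, Pensky and Rozenholc (2013),
referred to below as APR. They express $f$ through $q,q',\dots,q^{(r)}$, where $r$ is the degree
of ill-posedness, and estimate each derivative by a kernel estimator with a data-driven
bandwidth. Their main theorem (Theorem~3 there, matched by the lower bound in Theorem~1) says
that this procedure is rate-optimal without knowledge of the smoothness of $f$.
The purpose of this note is to prove that result by elementary means.

\subsection{Difficulty of the problem}

A proof has to deal with three things. First, the inversion must be stable in $L_2[0,T_n]$ with
a constant that does not grow with $T_n$. Second, the threshold in the bandwidth rule has no
logarithmic slack, and its constant may be arbitrarily close to the one given by the variance.
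The noise must therefore be controlled with the right leading constant at all bandwidths at
once, on an irregular design. Third, convolution spreads a local perturbation of $f$ over all
later times, so the usual test functions for the lower bound have overlapping images.

\subsection{Existing results}

Dey, Martin and Ruymgaart (1998) treated exponential kernels $g$. For general $g$, APR derive
stability from a structure theorem for resolvents (Gripenberg, Londen and Staffans, 1990,
Chapter~7) and from contour integration. They write the squared norm of the noise as a quadratic
form, estimate the trace and the spectral norm of its matrix, apply a deviation inequality for
such forms, and handle the exceptional event by a fourth moment bound. Their lower bound,
written out for equispaced designs, combines the Varshamov--Gilbert construction, a lemma of
Bunea, Tsybakov and Wegkamp (2007) and a lemma on iterated integrals.

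Benhaddou (2017) carries this argument over to long-memory errors. Vareschi (2015) and Comte
{\it et al.} (2017) use Laguerre expansions, which lead to different estimators and smoothness
classes. We know of no proof of the theorem of APR by another route.

\subsection{Objectives and organization of the paper}

The proof below uses none of the tools just listed and no statement of APR. Beyond standard
calculus and probability, it relies only on the Paley--Wiener description of the Laplace
transforms of $L_2$ functions.

The main observation is that the values of a kernel estimator with bandwidth $h$ along a lattice
of step $2h$ are independent. Averaging over the shifts of the lattice gives an exponential
moment of the $L_2$-norm of the noise, with the correct constant, from the pointwise variance
alone. The noise at all bandwidths can then be absorbed into a single random variable, and
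the rest of the upper bound is deterministic.

The individual devices are not new. Applying Jensen's inequality to an average of independent
sums is an idea of Hoeffding (1963, Section~5). The selection rule goes back to Lepski (1991)
and Lepski, Mammen and Spokoiny (1997). Deterministic analyses of it appear in Math\'e (2006),
and remainders built from positive parts in Goldenshluger and Lepski (2011). Lacour and Massart
(2016) reach the critical threshold for a related rule in density estimation by concentration
inequalities. The lower bound uses the hypercube method of Assouad (1983), and the
discretization is handled by the classical Koksma-type bound for Riemann sums. Our contribution
is to combine these into a short complete proof.

Section~\ref{sec:main} states the results. Section~\ref{sec:examples} gives examples, and
Section~\ref{sec:disc} is a brief discussion. The Appendix contains the proofs.

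\section{Main results}\label{sec:main}

\subsection{Notations and assumptions}

We write $T=T_n$, and $\tilde u(s)=\int_0^\infty e^{-st}u(t)\,dt$ for the Laplace transform.
The norms of $L_1$, $L_2$ and $L_2[0,T]$ are $\|\cdot\|_1$, $\|\cdot\|$ and $\|\cdot\|_T$.
Functions given on $[0,T]$ are extended by zero. The spaces $W^{m,1}$ and $W^m$ consist of the
functions on $\R^+$ whose weak derivatives of orders $0,\dots,m$ lie in $L_1$ and $L_2$
respectively. We put $\|f\|_{W^m}^2=\sum_{l\le m}\|f^{(l)}\|^2$ and
$W^m(A)=\{f:\|f\|_{W^m}\le A\}$. The effective noise level is
\[
v_n=\sigma^2T^2/n .
\]
The integer $r\ge1$ is defined by
\begin{equation}\label{eq:r}
g^{(j)}(0)=0\quad(0\le j\le r-2),\qquad g^{(r-1)}(0)=B_r\ne0 .
\end{equation}
The assumptions are those of APR.
\begin{itemize}
\item[(A1)] $g\in W^{r,1}\cap W^\nu$ for some $\nu\ge r$.
\item[(A2)] $\tilde g$ has no zeros in the half-plane $\re s\ge0$.
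\item[(A3)] $f\in W^m$, where $1\le m\le\nu+1-r$.
\item[(A4)] $T\to\infty$ and $T^2/n\to0$, and there is $\mu\ge1$ such that
$\Delta_i:=t_i-t_{i-1}\le\mu T/n$ for $1\le i\le n+1$, where $t_0=0$ and $t_{n+1}=T$.
\end{itemize}
The two end gaps in (A4) are implicit in APR. Without them the design need not cover $[0,T]$.

Throughout, $n$ is so large that $T\ge2$ and $v_n\le1$. The letters $C$ and $c$ denote positive
constants that may change from line to line. They do not depend on $n$, the bandwidth, the
point $t$, or the particular function in the Sobolev ball.

\subsection{Lower bounds for the minimax risk}

The lower bound requires neither (A2) nor any spacing of the design.

\begin{theorem}\label{th:lower}
Let $g\in W^{r,1}$ satisfy \eqref{eq:r}, and let $m\ge1$ and $A>0$. There is $c>0$ such that,
for every choice of $t_1,\dots,t_n\in[0,T]$,
\[
\inf_{\hat f}\ \sup_{f\in W^m(A)}E\|\hat f-f\|_T^2\ \ge\ c\,v_n^{\frac{2m}{2(m+r)+1}},
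\]
where $\hat f$ ranges over all estimators. The same bound therefore holds for the loss in
$L_2(\R^+)$.
\end{theorem}

\subsection{Solution of noiseless Volterra equation}

The Paley--Wiener theorem (Rudin, 1987, Theorem~19.2, together with Plancherel's identity)
states that $u\mapsto\tilde u$ is an isometry of $L_2(\R^+)$ onto the space of functions $F$
that are analytic in $\re s>0$ and have finite squared norm
$\sup_{x>0}(2\pi)^{-1}\int|F(x+iy)|^2dy$. Hence every bounded analytic function $H$ on
$\re s>0$ defines an operator $\cH$ on $L_2(\R^+)$ by
\[
\widetilde{\cH u}=H\tilde u,\qquad \|\cH u\|\le\|H\|_\infty\|u\| .
\]
If $H=\beta+\tilde\psi$ for large $\re s$, with $\beta$ constant, then $\cH u=\beta u+\psi*u$.
We call an identity
\begin{equation}\label{eq:dec}
\frac1{\tilde g(s)}=\sum_{j=0}^r s^jH_j(s),\qquad \re s>0,
\end{equation}
a \emph{stable decomposition} if the $H_j$ are bounded, analytic, and real for real $s$.

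\begin{theorem}\label{th:inv}
Assume \eqref{eq:r} and {\rm(A1)--(A3)}. Then $\|q\|_{W^{m+r}}\le C\|f\|_{W^m}$. For every
stable decomposition and all $u_0,\dots,u_r\in L_2[0,T]$,
\begin{equation}\label{eq:stab}
\Big\|\sum_{j=0}^r\cH_ju_j-f\Big\|_T\le\sum_{j=0}^r\|H_j\|_\infty\,\|u_j-q^{(j)}\|_T .
\end{equation}
Each of the following choices is a stable decomposition.
\begin{itemize}
\item[\rm(a)] In all cases, $H_j(s)=\binom rj\big[(1+s)^r\tilde g(s)\big]^{-1}$ for
$0\le j\le r$.
\item[\rm(b)] If $1/\tilde g(s)=\sum_{j<r}c_js^j+O(|s|^r)$ as $s\to0$ in $\re s>0$, take
$H_j=c_j$ for $j<r$ and $H_r(s)=s^{-r}\big(1/\tilde g(s)-\sum_{j<r}c_js^j\big)$.
\item[\rm(c)] If $\tilde g$ is rational, write $1/\tilde g(s)=\sum_{j\le r}d_js^j+S(s)$ with
$S(\infty)=0$, and take $H_0=d_0+S$ and $H_j=d_j$ for $j\ge1$.
\end{itemize}
\end{theorem}

By Taylor's formula, the expansion in (b) exists if $\tilde g$ is analytic at the origin, and
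also if $\int t^r|g(t)|\,dt<\infty$.

\begin{remark}\label{rem:APR}
Choices (b) and (c) are the two inversion formulas of APR. Those formulas start from the
resolvent $\phi$, defined by $\tilde\phi(s)=1-B_r/(s^r\tilde g(s))$, and from a splitting
$\phi(t)=\sum_{j<r}a_{0,j}t^j/j!+\phi_1(t)$ with $\phi_1\in L_1$. In the Laplace domain the
splitting reads
\begin{equation}\label{eq:form1}
\frac{B_r}{\tilde g(s)}=s^r\big(1-\tilde\phi_1(s)\big)-\sum_{j<r}a_{0,r-1-j}\,s^j .
\end{equation}
Since $\tilde\phi_1$ is bounded, this is (b). Conversely, the expansion in (b) gives
\eqref{eq:form1} with $a_{0,r-1-j}=-B_rc_j$ and $\tilde\phi_1=1-B_rH_r$, and we never need to
know that $\phi_1$ is integrable. The second formula of APR concerns the case where $\phi_1$ is
a decaying exponential polynomial, that is, where $\tilde g$ is rational. With
$b_j=a_{0,j}+\phi_1^{(j)}(0)$, identity \eqref{eq:form1} then becomes
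\begin{equation}\label{eq:form2}
\frac{B_r}{\tilde g(s)}=s^r-\sum_{j<r}b_js^{r-1-j}-\widetilde{\phi_1^{(r)}}(s),
\end{equation}
which is (c). So Theorem~\ref{th:inv} covers both formulas whenever they exist.
Section~\ref{sec:examples} shows that their existence does not follow from (A1) and (A2),
even if $\tilde g$ has no zeros at all. Choice (a) is always available.
\end{remark}

\subsection{Adaptive estimation of Laplace deconvolution}

Fix $L>r$. For $j=0,\dots,r$, let $K_j$ be a kernel with the following properties.
\begin{itemize}
\item[(K1)] $K_j$ vanishes outside $[-1,1]$ and has bounded variation.
\item[(K2)] For $0\le l<L$, the moment $\int x^lK_j(x)\,dx$ equals $(-1)^jj!$ if $l=j$, and
zero otherwise.
\end{itemize}
The twice continuously differentiable kernels of APR satisfy (K1). For $0<h\le1$ and
$t\in[h,T-h]$, put $K_{j,t,h}=K_j$. Near the endpoints APR use the customary boundary kernels
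(Gasser and M\"uller, 1984). We need only the following about them.
\begin{itemize}
\item[(K3)] For the other $t\in[0,T]$, the kernel $K_{j,t,h}(x)$ is measurable in $(t,x)$,
satisfies (K2), vanishes outside the interval $\{x\in[-1,1]:t-hx\in[0,T]\}$, and has total
variation at most $C$.
\end{itemize}
For instance, one can take the polynomial of degree less than $L$ on this interval that has
the moments (K2). The interval contains $[-1,0]$ or $[0,1]$, so the Gram matrix of the monomials
is uniformly positive definite and the coefficients are bounded.

The Priestley--Chao estimator of $q^{(j)}$ and its noise scale are
\[
\hat q_{j,h}(t)=\frac1{h^{j+1}}\sum_{i=1}^n\Delta_i\,K_{j,t,h}\Big(\frac{t-t_i}h\Big)y_i,
\qquad \sigma_{j,h}^2=\frac{v_n}{h^{2j+1}} .
\]
Fix $a>1$ and constants $C_j>\sqrt\mu\,\|K_j\|$. Let $\Lambda_j$ be the set of those numbers
$1,a^{-1},a^{-2},\dots$ that are at least $v_n^{1/(2j+1)}$, and select
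\begin{equation}\label{eq:rule}
\hat h_j=\max\big\{\lambda\in\Lambda_j:\ \|\hat q_{j,\lambda}-\hat q_{j,h}\|_T\le2C_j\sigma_{j,h}
\ \text{ for all }h\in\Lambda_j,\ h<\lambda\big\}.
\end{equation}
This is the rule of APR. They assume $C_j>\mu\|K_j\|$, which implies our condition; the weaker
form is also stated in Benhaddou (2017). Given a stable decomposition, put
\begin{equation}\label{eq:est}
\hat q_j=\hat q_{j,\hat h_j},\qquad \hat f_n=\sum_{j=0}^r\cH_j\hat q_j\quad\text{on }[0,T].
\end{equation}
For \eqref{eq:form1} and \eqref{eq:form2}, formula \eqref{eq:est} gives, respectively, the two
estimators of APR:
\[
\frac1{B_r}\Big(\hat q_r-\sum_{j<r}a_{0,r-1-j}\hat q_j-\phi_1*\hat q_r\Big),\qquad
\frac1{B_r}\Big(\hat q_r-\sum_{j<r}b_j\hat q_{r-1-j}-\phi_1^{(r)}*\hat q_0\Big).
\]

\subsection{Adaptive minimaxity}

\begin{theorem}\label{th:upper}
Assume \eqref{eq:r}, {\rm(A1)}, {\rm(A2)}, {\rm(A4)} and {\rm(K1)--(K3)}. Let $\hat f_n$ be
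given by \eqref{eq:est} for any fixed stable decomposition. Then, for every $A>0$ and every
$m$ with $1\le m\le\min(L,\nu+1)-r$,
\[
\sup_{f\in W^m(A)}E\|\hat f_n-f\|_T^2=O\Big(\big(T_n^2/n\big)^{\frac{2m}{2(m+r)+1}}\Big).
\]
\end{theorem}

The estimator depends on neither $m$ nor $A$, so by Theorem~\ref{th:lower} it is adaptively
minimax over this range. The extension to the half-line is immediate.

\begin{corollary}\label{cor}
Suppose in addition that $n=O(T^{2\rho})$ for some $\rho\ge1$, and put $\hat f_n=0$ on
$(T,\infty)$. For every $A_1>0$, the same rate holds for $E\|\hat f_n-f\|^2$, uniformly over
those $f\in W^m(A)$ for which $\int t^{2\rho}f^2(t)\,dt\le A_1$.
\end{corollary}

Indeed, the additional loss is $\int_T^\infty f^2\le A_1T^{-2\rho}=O(1/n)$.

\section{Examples}\label{sec:examples}

In each example $r=1$, $B_1=1$, and (A1) holds for every $\nu$.

\medskip\noindent{\bf Example 1.}
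Let $g(t)=(1+\beta t)e^{-\alpha t}$ with $\alpha,\beta>0$, a kernel considered by APR. Here
$1/\tilde g(s)=s+\alpha-\beta+\beta^2/(s+\alpha+\beta)$, so choice (c) gives their estimator
\[
\hat f_n(t)=\hat q_1(t)+(\alpha-\beta)\hat q_0(t)
+\beta^2\int_0^te^{-(\alpha+\beta)u}\hat q_0(t-u)\,du .
\]

\medskip\noindent{\bf Example 2.}
Let $g(t)=e^{-t}\sum_{k\ge0}t^k/(k!)^2$. Then $\tilde g(s)=(s+1)^{-1}e^{1/(s+1)}$ has no zeros,
but it is not rational. Choices (a) and (b) apply, while \eqref{eq:form2} holds for no
exponential polynomial $\phi_1$. Thus the hypothesis of finitely many zeros, under which APR
state their second formula, has to be read as rationality of $\tilde g$.

\medskip\noindent{\bf Example 3.}
Let $g(t)=(1+t)^{-2}$. The transform $\tilde g(s)=\int_0^\infty xe^{-x}(s+x)^{-1}dx$ has positive
real part for $\re s\ge0$, so (A2) holds. By monotone convergence,
$(\tilde g(0)-\tilde g(s))/s\to\int tg(t)\,dt=\infty$ as $s\downarrow0$. Hence the expansion
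in (b) fails, and no splitting with $\phi_1\in L_1$ exists. Theorem~\ref{th:upper} still applies
with choice (a). In that case $\hat f_n$ is the solution on $[0,T]$ of
\[
\hat f_n+(g+g')*\hat f_n=\hat q_0+\hat q_1 .
\]

\section{Discussion}\label{sec:disc}

The proof of the upper bound uses the law of the errors in one place only, through the formula
$Ee^{X^2}=(1-2\tau)^{-1/2}$ for $X\sim N(0,\tau)$ with $\tau<1/2$. Suppose merely that
$Ee^{xX}\le e^{\tau x^2/2}$ for all real $x$. With an independent standard normal $N$ we get
$Ee^{X^2}=Ee^{\sqrt2NX}\le Ee^{\tau N^2}=(1-2\tau)^{-1/2}$. Theorem~\ref{th:upper} therefore
remains true, with the same thresholds, for independent errors satisfying
$Ee^{x\epsilon_i}\le e^{x^2/2}$.

Independence and the compact support of the kernels are essential to the lattice argument.
For long-memory errors the approach through quadratic forms retains its advantage.

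\section{Appendix}

We use repeatedly the identity
\begin{equation}\label{eq:diff}
(u*w)'=u(0)\,w+u'*w,
\end{equation}
valid for locally absolutely continuous $u$ and locally integrable $w$. By \eqref{eq:r}, it
gives
\begin{equation}\label{eq:deriv}
(g*w)^{(j)}=g^{(j)}*w\quad(j<r),\qquad (g*w)^{(r)}=B_rw+g^{(r)}*w .
\end{equation}

\subsection*{Proof of Theorem \ref{th:lower}}

Put $h=v_n^{1/(2(m+r)+1)}\le1$ and $M=\lfloor T/h\rfloor\ge T/(2h)$. Fix a smooth function
$\psi$ with compact support in $(0,1)$ and $\|\psi^{(r)}\|=1$. For $0\le k<M$, let
\[
\psi_k(t)=h^{-1/2}\psi(t/h-k),\qquad \chi_k=h^r\psi_k^{(r)} .
\]
The $\chi_k$ have disjoint supports and are orthonormal in $L_2[0,T]$. By \eqref{eq:diff} and
\eqref{eq:deriv},
\[
g*\chi_k=h^r(g*\psi_k)^{(r)}=h^r\big(B_r\psi_k+g^{(r)}*\psi_k\big).
\]
Since $\sum_k|\psi_k|\le h^{-1/2}\|\psi\|_\infty$, at every point $t$ we have
\begin{equation}\label{eq:pointwise}
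\sum_k(g*\chi_k)^2(t)\le\Big(\sum_k|(g*\chi_k)(t)|\Big)^2
\le h^{2r-1}\|\psi\|_\infty^2\big(|B_r|+\|g^{(r)}\|_1\big)^2 .
\end{equation}

Let $\omega$ be uniformly distributed on $\{-1,1\}^M$, and put
$f_\omega=\theta\sum_k\omega_k\chi_k$ with $\theta=\eta h^m/\sqrt M$. Then
$\|f_\omega\|_{W^m}\le\eta\|\psi^{(r)}\|_{W^m}$. By \eqref{eq:pointwise}, the numbers
$D_k=\theta\sigma^{-1}\big(\sum_i(g*\chi_k)^2(t_i)\big)^{1/2}$ satisfy
\[
\frac1M\sum_kD_k^2\le\frac{C\eta^2nh^{2(m+r)-1}}{\sigma^2M^2}
\le\frac{4C\eta^2h^{2(m+r)+1}}{v_n}=4C\eta^2 .
\]
Fix $\eta>0$ so small that $f_\omega\in W^m(A)$ and $4C\eta^2\le1$. Then the average of the
$D_k$ is at most one.

Given an estimator $\hat f$, let $\hat\omega_k\in\{-1,1\}$ be the sign of $\int_0^T\hat f\chi_k$,
with ties broken arbitrarily. Bessel's inequality gives
$\|\hat f-f_\omega\|_T^2\ge\theta^2\,\#\{k:\hat\omega_k\ne\omega_k\}$. Conditionally on the other
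signs, $\hat\omega_k$ is a test between two equally likely normal laws with covariance
$\sigma^2I$ whose means are $2\sigma D_k$ apart. Its error probability is therefore at least
$\Phi(-D_k)$, where $\Phi$ is the standard normal distribution function. As $x\mapsto\Phi(-x)$
is convex and decreasing on $\R^+$,
\[
\sup_{f\in W^m(A)}E\|\hat f-f\|_T^2\ge\theta^2\sum_k\Phi(-D_k)\ge\theta^2M\Phi(-1)
=\eta^2\Phi(-1)\,h^{2m}.
\]
\hfill$\Box$

\subsection*{Proof of Theorem \ref{th:inv}}

Formula \eqref{eq:deriv} gives the first $r$ derivatives of $q$. Applying \eqref{eq:diff} with
$u=f,f',\dots$, we obtain for $1\le l\le m$
\[
q^{(r+l)}=B_rf^{(l)}+g^{(r)}*f^{(l)}+\sum_{i<l}f^{(i)}(0)\,g^{(r+l-1-i)} .
\]
Here $r+l-1\le\nu$ and $f^{(i)}(0)^2\le2\|f^{(i)}\|\,\|f^{(i+1)}\|$. Young's inequality and (A1)
now yield $\|q\|_{W^{m+r}}\le C\|f\|_{W^m}$.

By \eqref{eq:deriv}, $q^{(j)}(0)=0$ for $j<r$, so $q^{(j)}$ has the transform
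$s^j\tilde g\tilde f$ for $j\le r$. Thus \eqref{eq:dec} implies $f=\sum_j\cH_jq^{(j)}$. A right
shift by $T$ multiplies transforms by $e^{-sT}$, so it commutes with $\cH_j$. Hence $\cH_ju$
vanishes on $[0,T]$ whenever $u$ does, and for every $u\in L_2$
\[
\|\cH_ju\|_T=\|\cH_j(u\,1_{[0,T]})\|_T\le\|H_j\|_\infty\|u\|_T .
\]
Taking $u=u_j-q^{(j)}$ proves \eqref{eq:stab}.

It remains to check that the three choices are bounded. By \eqref{eq:r},
\[
G(s):=(1+s)^r\tilde g(s)=B_r+\tilde\gamma(s),\qquad \gamma=\sum_{j\le r}\binom rjg^{(j)}\in L_1 .
\]
On the closed half-plane $\re s\ge0$, the function $G$ is continuous and has no zeros. It tends
to $B_r$ as $|s|\to\infty$, because $\gamma$ is an $L_1$-limit of step functions, whose
transforms are $O(1/|s|)$. So $1/G$ is bounded, which gives (a). In (b), $H_r$ is bounded near
the origin by hypothesis, and elsewhere because $s^{-r}/\tilde g(s)=(1+1/s)^r/G(s)$. In (c), the
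polynomial part has degree $r$ since $G(\infty)=B_r$. The poles of $S$ are zeros of $\tilde g$,
so $S$ is bounded on $\re s\ge0$. \hfill$\Box$

\subsection*{Proof of Theorem \ref{th:upper}}

We reduce the theorem to the following statement about the regression model \eqref{eq:model}.

\begin{proposition}\label{prop}
Assume {\rm(A4)} and {\rm(K1)--(K3)}, and let $j<p\le L$. Then, for every $A'>0$,
\[
\sup_{q\in W^p(A')}E\|\hat q_j-q^{(j)}\|_T^2=O\Big(v_n^{\frac{2(p-j)}{2p+1}}\Big).
\]
\end{proposition}

Take $p=m+r$. By Theorem~\ref{th:inv}, $f\in W^m(A)$ implies $q\in W^p(CA)$. Apply
\eqref{eq:stab} with $u_j=\hat q_j$. Since $p-j\ge m$ for $j\le r$ and $v_n\le1$,
\[
E\|\hat f_n-f\|_T^2\le C\sum_{j=0}^rv_n^{\frac{2(p-j)}{2p+1}}\le Cv_n^{\frac{2m}{2p+1}} .
\]
\hfill$\Box$

\subsection*{Proof of Proposition \ref{prop}}

We drop the index $j$ from $\hat q_{j,h}$, $\sigma_{j,h}$, $K_{j,t,h}$, $\Lambda_j$ and
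$\hat h_j$. Put
\[
Z_h=\hat q_h-E\hat q_h,\qquad e_h=\|\hat q_h-q^{(j)}\|_T,\qquad \kappa_0=\sqrt\mu\,\|K_j\| .
\]
Two lemmas are needed. Both are proved at the end of the section.

\begin{lemma}\label{lem:bv}
For $h\in\Lambda$, $t\in[0,T]$ and $q\in W^p(A')$,
\[
\|E\hat q_h-q^{(j)}\|_T\le C\Big(h^{p-j}+\frac{\sigma_h}T\Big),\qquad
\Var Z_h(t)\le\Big(\mu\|K_{t,h}\|^2+\frac CT\Big)\frac{\sigma_h^2}T .
\]
\end{lemma}

\begin{lemma}\label{lem:exp}
For all large $n$ and all $h\in\Lambda$,
\[
E\exp\Big(\frac{\|Z_h\|_T^2}{2h\sigma_h^2}\Big)\le\exp\Big(\frac{\kappa_0^2+C/T}{2h}\Big).
\]
\end{lemma}

Fix numbers $\kappa_0<\kappa_1<\kappa<C_j$ and define $\xi\ge0$ by
\[
\xi^2=\sum_{h\in\Lambda}\big(\|Z_h\|_T^2-\kappa_1^2\sigma_h^2\big)_+ .
\]
Then $\|Z_h\|_T\le\kappa_1\sigma_h+\xi$ for all $h\in\Lambda$ at once. Use the inequality
$x_+\le be^{x/b}$ with $b=2h\sigma_h^2=2v_nh^{-2j}$. For large $n$, Lemma~\ref{lem:exp} gives
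\begin{equation}\label{eq:xi}
E\xi^2\le2v_n\sum_{h\in\Lambda}h^{-2j}\exp\Big(-\frac{\kappa_1^2-\kappa_0^2-C/T}{2h}\Big)
\le2v_n\sum_{l\ge0}a^{2jl}e^{-ca^l}\le Cv_n .
\end{equation}

Let $h_*$ be the smallest of the numbers $1,a^{-1},a^{-2},\dots$ that is at least
$v_n^{1/(2p+1)}$. Then $h_*\in\Lambda$, and both $\sigma_{h_*}^2$ and $h_*^{2(p-j)}$ are at most
$Cv_n^{2(p-j)/(2p+1)}$. For large $n$ the term $C\sigma_h/T$ in Lemma~\ref{lem:bv} is at most
$(\kappa-\kappa_1)\sigma_h$. Therefore
\begin{equation}\label{eq:path}
e_h\le\kappa\sigma_h+R\quad\text{for all }h\in\Lambda,\ h\le h_*,
\qquad\text{where }R=Ch_*^{p-j}+\xi .
\end{equation}

The rest of the argument holds for every realization of the data. If $\hat h\ge h_*$, then
\eqref{eq:rule} and \eqref{eq:path} give
\[
e_{\hat h}\le2C_j\sigma_{h_*}+e_{h_*}\le3C_j\sigma_{h_*}+R .
\]
If $\hat h<h_*$, then the next grid point $\lambda=a\hat h\le h_*$ was rejected by
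\eqref{eq:rule}. So for some $h\in\Lambda$ with $h\le\hat h$,
\[
2C_j\sigma_h<\|\hat q_\lambda-\hat q_h\|_T\le e_\lambda+e_h\le2\kappa\sigma_h+2R ,
\]
where we used $\sigma_\lambda\le\sigma_h$. Hence $\sigma_{\hat h}\le\sigma_h\le R/(C_j-\kappa)$,
and \eqref{eq:path} yields $e_{\hat h}\le C_jR/(C_j-\kappa)$.

In both cases $e_{\hat h}\le C(\sigma_{h_*}+h_*^{p-j}+\xi)$. Squaring and using \eqref{eq:xi}
completes the proof, since $v_n\le v_n^{2(p-j)/(2p+1)}$. \hfill$\Box$

\subsection*{Proof of Lemma \ref{lem:bv}}

Put $\delta=\mu T/n$. Every $h\in\Lambda$ satisfies $v_n\le h\le1$, so
\begin{equation}\label{eq:scales}
\frac{\sigma^2\delta}{h^{2j+1}}=\frac{\mu\sigma_h^2}T,\qquad
\frac\delta h\le\frac\mu{\sigma^2T},\qquad\text{and hence}\qquad
\frac\delta{h^{j+1}}\le\frac{\mu\sigma_h}{\sigma^2T} .
\end{equation}
If $F$ vanishes outside $[0,T]$ and has total variation $V(F)$ on $\R$, then
\begin{equation}\label{eq:quad}
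\Big|\sum_{i=1}^n\Delta_iF(t_i)-\int F\Big|\le\delta\,V(F).
\end{equation}
Indeed, on $[t_{i-1},t_i]$ the difference $|F-F(t_i)|$ is at most the variation of $F$ on that
interval, and on $[t_n,T]$ the value $|F|$ is at most its variation on $[t_n,\infty)$.

Fix $t$, and write $w(u)=h^{-j-1}K_{t,h}((t-u)/h)$ and $I_b(t)=[t-b,t+b]\cap\R^+$. The function
$w$ vanishes outside $I_h(t)\cap[0,T]$, and $\|w\|_\infty\le V(w)\le Ch^{-j-1}$. Applying
\eqref{eq:quad} to $w^2$, we get
\[
\Var Z_h(t)=\sigma^2\sum_i\Delta_i^2w^2(t_i)
\le\frac{\sigma^2\delta}{h^{2j+1}}\Big(\|K_{t,h}\|^2+\frac{C\delta}h\Big).
\]
By \eqref{eq:scales}, this is the variance bound.

For the bias, apply \eqref{eq:quad} to $wq$. The interval $I_1(t)$ has length at least one,
so $\sup_{I_1(t)}|q|\le\int_{I_1(t)}(|q|+|q'|)$. Consequently
\[
\Big|E\hat q_h(t)-\int wq\Big|\le\delta V(wq)\le\frac{C\delta}{h^{j+1}}\int_{I_1(t)}(|q|+|q'|).
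\]
By (K2), the Taylor polynomial of $q$ at $t$ of degree $p-1$ contributes exactly $q^{(j)}(t)$ to
$\int wq$. On $I_h(t)$ the Taylor remainder is at most $h^{p-1}\int_{I_h(t)}|q^{(p)}|$, and
$\|w\|_1\le Ch^{-j}$. Thus
\[
\Big|\int wq-q^{(j)}(t)\Big|\le Ch^{p-j-1}\int_{I_h(t)}|q^{(p)}| .
\]
By Young's inequality, the function $t\mapsto\int_{I_b(t)}|u|$ has $L_2$-norm at most $2b\|u\|$.
Taking norms in the last two displays and using \eqref{eq:scales} proves the bias bound.
\hfill$\Box$

\subsection*{Proof of Lemma \ref{lem:exp}}

Let $X=Z_h/\sigma_h$ on $[0,T]$ and $X=0$ elsewhere. Then
\[
\frac{\|Z_h\|_T^2}{2h\sigma_h^2}=\frac1{2h}\int_0^{2h}\sum_{k\ge0}X^2(t+2kh)\,dt .
\]
The variable $X(t+2kh)$ involves only those $\epsilon_i$ for which $|t_i-t-2kh|\le h$. These
windows meet only at their endpoints. So, for all but finitely many $t$, the variables
$X(t+2kh)$, $k\ge0$, are independent centered normals. By Lemma~\ref{lem:bv}, their variances
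$\tau_k(t)$ are at most $C/T$, which is less than $1/4$ for large $n$. Jensen's inequality gives
\[
E\exp\Big(\frac{\|Z_h\|_T^2}{2h\sigma_h^2}\Big)
\le\frac1{2h}\int_0^{2h}\prod_k\big(1-2\tau_k(t)\big)^{-1/2}dt
\le\sup_t\,\exp\Big(\Big(1+\frac CT\Big)\sum_k\tau_k(t)\Big),
\]
where we used $(1-2\tau)^{-1/2}\le e^{\tau/(1-2\tau)}$. At most $T/(2h)$ of the points $t+2kh$
lie in $[h,T-h]$, and at these points $\tau_k(t)\le(\kappa_0^2+C/T)/T$. At most two others lie
in $[0,T]$, and each contributes at most $C/T$. Since $h\le1$, we conclude that
$\sum_k\tau_k(t)\le(\kappa_0^2+C/T)/(2h)$, and the lemma follows. \hfill$\Box$

\end{document}
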